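\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Peq}{\mathbf{Peq}}
\DeclareMathOperator{\id}{id}
\newcommand{\dia}{\blacklozenge}

\title[Punctual equivalence relations and growth rates]{Punctual equivalence
relations and their growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Primitive recursive equivalence relations with infinitely many classes can be
compared by primitive recursive reductions. Bazhenov, Ng, San Mauro, and Sorbi
proved that the resulting degree structure $\Peq$ is a dense distributive
lattice which is neither rigid nor homogeneous. We give a short, self-contained
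proof of this theorem. We identify $\Peq$ with the unbounded nondecreasing
primitive recursive functions, taken up to a primitive recursive change of
argument. For such functions, a running maximum over alternate intervals splits
every degree over every smaller one. This one formula replaces the four stage
constructions previously used for density, join-reducibility,
meet-reducibility, and the embedding of the diamond lattice.
\end{abstract}

\maketitle

\section{Introduction}

Logicians usually compare two equivalence relations $R$ and $S$ by looking for
a \emph{reduction}: a map $\varphi$, of some prescribed kind, such that
\[
x \mathrel{R} y \iff \varphi(x) \mathrel{S} \varphi(y)
\]
for all $x$ and $y$. Borel maps are used for relations on Polish spaces
\cite{FS}, and computable maps for relations on $\omega$ \cite{GG}. Computable
maps cannot distinguish between decidable relations with infinitely many
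classes, so these call for a more restrictive notion.

Bazhenov, Ng, San Mauro, and Sorbi \cite{BNSS} required both the relations and
the reductions to be primitive recursive, and called the resulting poset of
degrees $\Peq$. Their main result is that $\Peq$ is a dense distributive lattice
which is neither rigid nor homogeneous. The purpose of this paper is to give a
simpler proof of that result (Theorems \ref{thm:lattice}, \ref{thm:density},
\ref{thm:rigid}, and \ref{thm:upper}).

The proof in \cite{BNSS} represents a degree by a set of numbers. To prove
density, it builds a set which copies the two endpoints of an interval in turn,
until a listed primitive recursive function is seen not to be a reduction.
Between two copying phases there is a transition phase, which brings the numbers
of classes back into agreement. Three more constructions of this kind give
join-reducibility, meet-reducibility, and embeddings of the diamond. We avoid
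these constructions by making two changes.
\begin{itemize}
\item We represent degrees by \emph{arbitrary} unbounded nondecreasing primitive
recursive functions. The counting function of a set grows by at most one at
each step, whereas these functions may jump. Passing from one endpoint to the
other then amounts to taking a maximum, and no transition is needed.
\item We prove a stronger, symmetric statement: if $\mathbf a<\mathbf b$, then
$\mathbf b$ is the join of two degrees in $[\mathbf a,\mathbf b)$. Such degrees
are automatically different from $\mathbf a$, so only one kind of
non-reducibility has to be checked.
\end{itemize}
The same splitting also gives the other three results, and it supplies the
example needed for non-homogeneity.

Several ingredients are due to others. Comparing relations by counting their
classes, and obtaining joins and meets from $\max$ and $\min$, are ideas of
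\cite[Section~5]{BNSS}. The shift automorphism, the diamond criterion, and their
use in separating cones come from \cite[Sections~8 and~9]{BNSS}. Splitting an
object along alternate long intervals, and deducing density from the splitting,
goes back to Ladner's delayed diagonalization \cite{Ladner}; see also
Sch\"oning \cite{Schoning}. Working with growth rates throughout is standard in
the theory of honest subrecursive degrees, developed by Machtey, Kristiansen,
and others \cite{Machtey,KSW,Shafer}. Those degrees also form a dense
distributive lattice under $\max$ and $\min$, though for a different ordering.
No result of these papers is assumed here. We use only textbook properties of
primitive recursion and of the Ackermann function.

Section~\ref{sect:background} recalls these properties.
Section~\ref{sect:normal} translates equivalence relations into functions.
Sections \ref{sect:lattice} and \ref{sect:density} complete the proof that
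$\Peq$ is a dense distributive lattice. Section~\ref{sect:diamond} determines
which intervals embed the diamond, and Section~\ref{sect:auto} treats rigidity
and homogeneity.

\section{Background and notation}\label{sect:background}

\subsection{Equivalence relations}
As in \cite{BNSS}, an equivalence relation on $\omega$ is \emph{punctual} if it
is primitive recursive and has infinitely many classes. We write $R\leq_{pr}S$
if there is a primitive recursive reduction of $R$ to $S$. The poset of degrees
of punctual equivalence relations under $\leq_{pr}$ is $\Peq$.

\subsection{Functions}
Inequalities between functions, as well as $\max$ and $\min$, are pointwise. The
identity function is $\id$, and ``almost all'' means all but finitely many. We
use the Cantor pairing $\langle s,n\rangle$, a primitive recursive bijection
$\omega^2\to\omega$ which is increasing in each argument.

\subsection{The Ackermann function}
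Let
\[
A_0(x)=x+1,\qquad A_{k+1}(0)=A_k(1),\qquad A_{k+1}(x+1)=A_k(A_{k+1}(x)).
\]
The following facts are classical; for the first two, see, e.g., \cite{Peter}.
\begin{enumerate}
\item[(A1)] $A_k(x)$ is strictly increasing in $k$ and in $x$. Moreover,
$A_k(x)>k+x$ and $A_k(A_k(x))\leq A_{k+2}(x)$.
\item[(A2)] Each $A_k$ is primitive recursive, and each unary primitive
recursive function is bounded by some $A_k$.
\item[(A3)] The ternary relation $A_k(x)=y$ is primitive recursive.
\end{enumerate}
For (A3), search for a list of equations $A_i(j)=z$, with $i,j,z\leq y$, which
derives $A_k(x)=y$ from the three defining rules. By (A1), such a list exists
whenever $A_k(x)=y$, and the search is bounded.

\section{A normal form for punctual degrees}\label{sect:normal}

We begin by replacing equivalence relations with functions.

\begin{definition}
A \emph{rate} is an unbounded nondecreasing primitive recursive function
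$\omega\to\omega$. For rates $f$ and $g$, write $f\preceq g$ if $f\leq g\circ h$
for some primitive recursive $h$. This is a preorder. Its equivalence relation
is denoted by $\equiv$ and its strict part by $\prec$.
\end{definition}

Since $g$ is nondecreasing, $h$ may be replaced by any larger function. Since
$g$ is unbounded, finitely many failures of $f(s)\leq g(h(s))$ can be repaired
by changing finitely many values of $h$. Thus (A1) and (A2) give
\begin{equation}\label{eq:test}
\begin{split}
f\preceq g&\iff f\leq g\circ A_k \text{ for all sufficiently large }k\\
&\iff \text{for some $k$, } f(s)\leq g(A_k(s))\text{ for almost all }s.
\end{split}
\end{equation}

For a punctual $R$, let $c_R(s)+1$ be the number of $R$-classes that meet
$\{0,\dots,s\}$. Then $c_R$ is a rate.

\begin{theorem}[Normal form]\label{thm:normal}
The map $R\mapsto c_R$ induces an isomorphism from $\Peq$ onto the poset of
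rates modulo $\equiv$.
\end{theorem}

\begin{proof}
Suppose that $\varphi$ reduces $R$ to $S$, and let
$h(s)=\max_{x\leq s}\varphi(x)$. Then $\varphi$ injects the $R$-classes meeting
$\{0,\dots,s\}$ into the $S$-classes meeting $\{0,\dots,h(s)\}$. Hence
$c_R\leq c_S\circ h$.

Conversely, suppose that $c_R\leq c_S\circ h$ with $h$ primitive recursive.
Number the $R$-classes $0,1,2,\dots$ in the order of their least elements, and
let $\nu_R(x)$ be the number of the class of $x$. This function is primitive
recursive and maps $\{0,\dots,s\}$ onto $\{0,\dots,c_R(s)\}$. Define $\nu_S$
likewise. For each $x$ there is then a $y\leq h(x)$ with $\nu_S(y)=\nu_R(x)$.
Sending $x$ to the least such $y$ is a primitive recursive reduction of $R$
to $S$.

Finally, given a rate $f$, let $R$ be the kernel of the map
$\langle s,n\rangle\mapsto\min(n,f(s))$. This map is primitive recursive and
onto $\omega$, so $R$ is punctual. Its values on $\{0,\dots,s\}$ are at most
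$f(s)$, and it takes each of the values $0,\dots,f(s)$ at an argument
$\leq\langle s,f(s)\rangle$. Therefore
$c_R(s)\leq f(s)\leq c_R(\langle s,f(s)\rangle)$, and $c_R\equiv f$.
\end{proof}

From now on, we use rates as names for their degrees in $\Peq$.

\section{Joins, meets, and distributivity}\label{sect:lattice}

\begin{theorem}\label{thm:lattice}
$\Peq$ is a distributive lattice with greatest element $\id$. Joins are given
by $\max$ and meets by $\min$.
\end{theorem}

\begin{proof}
If $f$ and $g$ are rates, then so are $\max(f,g)$ and $\min(f,g)$. For any rate
$w$, the first line of \eqref{eq:test} gives
\[
\max(f,g)\preceq w\iff f,g\preceq w,
\qquad
w\preceq\min(f,g)\iff w\preceq f,g.
\]
So $\Peq$ is a lattice. It is distributive because it is a homomorphic image of
the lattice of rates under the pointwise order. Lastly, $f=\id\circ f$ shows
that $f\preceq\id$.
\end{proof}

\section{Density}\label{sect:density}

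Suppose that $g\npreceq f$. We cut $\omega$ into intervals, the $k$-th of which
contains a counterexample to $g\leq f\circ A_k$.

\begin{lemma}\label{lem:blocks}
If $g\npreceq f$, then there are $0=t_0<t_1<\cdots$ such that, writing
$I_k=[t_k,t_{k+1})$:
\begin{enumerate}[\rm(a)]
\item for each $k$ there is an $s_k$ with $s_k,A_k(s_k)\in I_k$ and
$g(s_k)>\max\bigl(f(A_k(s_k)),g(t_k)\bigr)$;
\item the function $r$ with value $k$ on $I_k$ is primitive recursive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_{k+1}$ be the least $t$ such that
\begin{equation}\label{eq:cut}
(\exists s)\,\bigl[\,A_k(s)<t\ \ \&\ \
g(s)>\max\bigl(f(A_k(s)),g(t_k)\bigr)\,\bigr].
\end{equation}
There is such a $t$, because $g(s)>f(A_k(s))$ for infinitely many $s$ by
\eqref{eq:test}, and $g(s)>g(t_k)$ for almost all $s$. Any witness $s$ satisfies
$t_k<s<A_k(s)<t$, which proves (a).

Since $s$ and $A_k(s)$ are below $t$, condition \eqref{eq:cut} is a primitive
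recursive relation of the numbers $k,t_k,t$, by (A3). Thus
$t\mapsto(r(t),t_{r(t)})$ is given by primitive recursion: start with $(0,0)$,
and at each $t>0$ replace the current pair $(k,t_k)$ by $(k+1,t)$ exactly when
\eqref{eq:cut} holds.
\end{proof}

\begin{theorem}[Splitting and density]\label{thm:density}
If $f\prec g$, then there are rates $u_0,u_1$ such that $f\prec u_i\prec g$ for
$i=0,1$, and $\max(u_0,u_1)\equiv g$. In particular, $\Peq$ is dense.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:blocks}, and put
\[
u_i(t)=\max\bigl(\{f(t)\}\cup\{g(s): s\leq t,\ r(s)\bmod 2=i\}\bigr).
\]
These functions are rates, $f\leq u_i$, and $\max(u_0,u_1)=\max(f,g)\equiv g$.

If $k\bmod 2\neq i$, then no $s\in I_k$ contributes to the maximum. Hence
\begin{equation}\label{eq:frozen}
u_i(t)\leq\max(f(t),g(t_k))\qquad\text{for all }t\in I_k.
\end{equation}
At $t=A_k(s_k)$ this gives $u_i(A_k(s_k))<g(s_k)$. As $k$ can be arbitrarily
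large, \eqref{eq:test} shows that $g\npreceq u_i$. So $u_0,u_1\prec g$.

Finally, $u_i\preceq f$ would imply $u_i\preceq u_{1-i}$, and then
$g\equiv\max(u_0,u_1)\equiv u_{1-i}$, which we have just excluded. So
$f\prec u_0,u_1$.
\end{proof}

\begin{remark}
In \cite[Theorem~6.1]{BNSS}, the intermediate relation has the special form
$R_Y$, whose classes are a primitive recursive set $Y$ and the singletons
outside $Y$. This is no restriction. Given a punctual $S$, let $Y$ consist of
$0$ and all numbers that are not least in their $S$-class. Then $c_{R_Y}=c_S$.
\end{remark}

\section{Intervals that embed the diamond lattice}\label{sect:diamond}

An interval $[f,g]$ \emph{embeds the diamond} if there are incomparable degrees
with meet $f$ and join $g$. To decide when this happens, we weaken a quantifier
in the definition of $g\preceq f$.

\begin{definition}
Write $\dia(f,g)$ if there is a primitive recursive $h$ such that
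$g(s)\leq f(h(s))$ for infinitely many $s$. As before, $h$ can be taken to be
any $A_k$ with $k$ large enough.
\end{definition}

\begin{lemma}\label{lem:mono}
If $\dia(f,g)$, $f\preceq f'$, and $g'\preceq g$, then $\dia(f',g')$. In
particular, $\dia$ depends only on degrees.
\end{lemma}

\begin{proof}
Let $h=A_k$ witness all three hypotheses. Given $s\geq h(0)$ with
$g(s)\leq f(h(s))$, choose $x$ with $h(x)\leq s<h(x+1)$. Then
\[
g'(x)\leq g(s)\leq f(h(s))\leq f'\bigl(h(h(h(x+1)))\bigr),
\]
and $x$ tends to infinity with $s$.
\end{proof}

\begin{theorem}\label{thm:diamond}
Let $f\prec g$. Then $[f,g]$ embeds the diamond if and only if $\dia(f,g)$.
\end{theorem}

\begin{proof}
$(\Rightarrow)$: Let $u,v$ be incomparable rates with meet $f$ and join $g$.
Neither bounds the other almost everywhere, so there are infinitely many $s$
with $u(s)\geq v(s)$ and $u(s+1)<v(s+1)$. For these $s$,
\[
\max(u,v)(s)=u(s)\leq u(s+1)=\min(u,v)(s+1).
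\]
Lemma~\ref{lem:mono} now gives $\dia(f,g)$.

$(\Leftarrow)$: After replacing $f$ by a suitable $f\circ A_j\equiv f$, the
primitive recursive set $E=\{t:g(t)\leq f(t)\}$ is infinite. Condition
\eqref{eq:cut} holds for all sufficiently large $t$, so the proof of
Lemma~\ref{lem:blocks} still works if we add ``$t\in E$'' to it. Define
$u_0,u_1$ from these intervals as in Theorem~\ref{thm:density}. They have join
$g$ and lie strictly below $g$, so they are incomparable. If $k\geq1$ and
$t\in I_k$, then $g(t_k)\leq f(t_k)\leq f(t)$, and \eqref{eq:frozen} gives
$\min(u_0,u_1)(t)=f(t)$. Hence their meet is $f$.
\end{proof}

\section{On the automorphisms of $\Peq$}\label{sect:auto}

We need one example of a degree below the top. Let
\[
\alpha(t)=\max\bigl(\{0\}\cup\{n:A_n(n)\leq t\}\bigr).
\]
This is a rate, by (A1) and (A3). If $s>k$, then $A_k(s)<A_s(s)$, and so
$\alpha(A_k(s))<s$. Therefore $\dia(\alpha,\id)$ fails. In particular,
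$\alpha\prec\id$.

For a rate $f$, put $f^+=f+1$ and $f^-=\max(f-1,0)$.

\begin{theorem}\label{thm:rigid}
The maps $f\mapsto f^+$ and $f\mapsto f^-$ induce mutually inverse automorphisms
of $\Peq$, and $f^-\prec f\prec f^+$ whenever $f\prec\id$. Thus $\Peq$ is not
rigid.
\end{theorem}

\begin{proof}
Both maps preserve $\preceq$, and both $(f^+)^-$ and $(f^-)^+$ agree with $f$
almost everywhere. This proves the first assertion. Clearly $f\preceq f^+$. If
$f+1\leq f\circ h$ with $h$ primitive recursive, then $n\leq f(h^n(0))$ for all
$n$, by induction. The iterate $n\mapsto h^n(0)$ is primitive recursive, so
$\id\preceq f$. Hence $f\prec\id$ implies $f\prec f^+$, and applying the inverse
automorphism gives $f^-\prec f$.
\end{proof}

\begin{corollary}
The only nonempty finite subset of $\Peq$ definable without parameters is
$\{\id\}$.
\end{corollary}

\begin{proof}
Every degree below the top has an infinite orbit.
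\end{proof}

\begin{corollary}
Every degree is the join of two smaller degrees, and every degree below the top
is the meet of two larger degrees.
\end{corollary}

\begin{proof}
One of $g^-$ and $\alpha$ lies strictly below $g$, so Theorem~\ref{thm:density}
splits $g$. If $f\prec\id$, then $f\prec f^+$, and $f^+(s)\leq f(s+1)$ for
infinitely many $s$. So $[f,f^+]$ embeds the diamond.
\end{proof}

We turn to homogeneity. By Theorem~\ref{thm:density}, there are
$u_0,u_1\prec\id$ with join $\id$. Fix such a pair and let $d=\min(u_0,u_1)$.

\begin{theorem}\label{thm:upper}
The degrees $\alpha$ and $d$ lie below the top and have nonisomorphic upper
cones. Thus no automorphism maps one to the other, and $\Peq$ is not
homogeneous.
\end{theorem}

\begin{proof}
The interval $[d,\id]$ embeds the diamond by the choice of $d$. The interval
$[\alpha,\id]$ does not, since $\dia(\alpha,\id)$ fails.
\end{proof}

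Homogeneity fails for lower cones too. As in \cite{BNSS}, the reason is that
$g^-$ can be defined inside the cone below $g$.

\begin{lemma}\label{lem:define}
For every $g$, the degree $g^-$ is the least upper bound of
\[
N(g)=\{f\prec g: [f,g]\text{ does not embed the diamond}\}.
\]
\end{lemma}

\begin{proof}
If $\dia(f,g)$ fails, then $f(s)<g(s)$ for almost all $s$, so $f\preceq g^-$;
also $g\npreceq f$. By Theorem~\ref{thm:diamond}, $N(g)$ therefore consists
exactly of the $f$ for which $\dia(f,g)$ fails, and $g^-$ is an upper bound.

Suppose that $g^-\npreceq w$. We find $f\in N(g)$ with $f\npreceq w$. Apply
Lemma~\ref{lem:blocks} to $g^-\npreceq w$, obtaining $r$ and the numbers $s_k$,
and put
\[
B(s)=A_{\max(r(s)-2,\,0)}(s),\qquad
f(t)=\max\bigl(\{0\}\cup\{g^-(s):B(s)\leq t\}\bigr).
\]
The function $B$ is strictly increasing, satisfies $B(s)>s$, and has a primitive
recursive graph. So $f$ is a rate and $f\circ B=g^-$.

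Fix $j$. For almost all $s$ we have $A_j(s)\leq B(s)$, and hence
$f(A_j(s))\leq g^-(s)<g(s)$. On the other hand, for $s=s_{j+2}$ we have
$B(s)=A_j(s)$, and hence
\[
f(A_j(s))=g^-(s)>w(A_{j+2}(s))\geq w(A_j(A_j(s))).
\]
As $j$ was arbitrary, the first inequality shows that $f\in N(g)$, and the
second that $f\npreceq w$.
\end{proof}

\begin{theorem}
No proper lower cone is isomorphic to $\Peq$, and the lower cones of $\alpha$
and $d$ are not isomorphic to each other.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:define}, an isomorphism between the cones below $f$ and $g$
sends $f^-$ to $g^-$, and then $f^{--}$ to $g^{--}$. The first assertion
follows, because $f^-\equiv f$ holds exactly when $f\equiv\id$.

For the second, $\dia(d,\id)$ holds by Theorem~\ref{thm:diamond}. Subtracting
$2$ from both rates gives $\dia(d^{--},\id^{--})$. Since
$d\preceq\id\equiv\id^{--}$, Lemma~\ref{lem:mono} gives $\dia(d^{--},d)$. So
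$[d^{--},d]$ embeds the diamond.

Now fix $k$, and let $s$ be so large that $n=\alpha(s)>k$. Then
$s<A_{n+1}(n+1)<A_{n+2}(n+1)$, whence
\[
A_k(s)<A_{n+1}(A_{n+2}(n+1))=A_{n+2}(n+2).
\]
Thus $\alpha(A_k(s))\leq n+1$, and $\alpha^{--}(A_k(s))<\alpha(s)$. So
$\dia(\alpha^{--},\alpha)$ fails, and $[\alpha^{--},\alpha]$ does not embed the
diamond.
\end{proof}

\end{document}
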